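\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Deformation and sound emission of slow dark solitons on potentials of arbitrary height and steepness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sound emitted by a slow dark soliton is calculated from the one-dimensional Gross--Pitaevskii equation, with proved error bounds, for repulsive potentials which need be neither weak nor slowly varying. The power is shown to be $2\Gamma a^2$, where $a$ is the acceleration and $\Gamma=2c/(1+c)$ depends on the speed of sound $c$ beyond the obstacle. A soliton of speed $\eps$ reflected by any fixed step or barrier loses the energy $\frac83\Gamma\eps^3$. For a sharp step the emission is obtained in closed form as a function of height, and the threshold for reflection is found to be $\eps^2+\frac2{15}\eps^3$. The deformed density profile is also derived. It yields the coefficient of the deformation-squared law, previously a fitting parameter, and shows that this coefficient is not determined by the local speed and density. The cubic asymmetry of the density about its minimum is shown to parametrise the power for all of these potentials.
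\end{abstract}

\section{Introduction}

Dark solitons occur both in defocusing optical media and in elongated Bose--Einstein condensates. In a condensate they move through an external potential, which destroys integrability and allows them to lose energy as sound. In units of the healing length, speed of sound and chemical potential of the unperturbed fluid, the Gross--Pitaevskii equation (GPE) reads
\begin{equation}\label{gpe}
i\psi_t=-\tfrac12\psi''+(|\psi|^2-n)\psi,\qquad n(x)=1-V(x).
\end{equation}
For constant $n$ it has the soliton solution \cite{ZS}
\begin{equation}\label{sol}
\psi=\beta\tanh[\beta(x-vt)]+iv,\qquad \beta=\sqrt{n-v^2},
\end{equation}
with energy $E_s=\frac43\beta^3$.

Parker, Proukakis, Leadbeater and Adams \cite{PPLA} simulated such solitons on steps, ramps and gaussian traps. On smooth potentials they found
\begin{equation}\label{law}
dE_s/dt=-\kappa D^2,
\end{equation}
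where $D$ is the displacement of the centre of mass of the soliton from its density minimum. The coefficient $\kappa$ was fitted, and was expected to be a function of the local speed and density. On steps they recorded large energy losses and a shifted threshold for reflection, but could not follow the deformation quantitatively.

Analytical work has concentrated on two regimes. In a \emph{slowly varying} potential the soliton moves as a particle of mass two \cite{BA,KP}. Its radiation has been treated by asymptotic and effective-action methods \cite{PKA,PFK,WG}, which give the power $2a^2/\sqrt n$ at acceleration $a$ \cite{WG}. Holmer and Malik \cite{HM} have recently proved the effective dynamics, and identified the emitted sound, for a slowly varying field coupled to the momentum density. For a \emph{weak} localised obstacle, Bilas and Pavloff \cite{BP} calculated the radiation to lowest order. Their calculation requires $V\ll v^2$, which excludes reflection, and its result diverges at low speed. Motion near weak steps has been described by an effective potential \cite{Tsi}, and losses at steep walls have been studied numerically \cite{SBP}.

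In this paper we drop both assumptions on the potential, and take the initial speed as the only small parameter. We prove an emission law for steps and barriers of arbitrary steepness, including barriers higher than the chemical potential. The coefficient of this law differs from the adiabatic one by a factor of order unity, which is set by the fluid on the far side of the obstacle. We then derive $\kappa$, show that it is not a local quantity, and give a measure of deformation that works for all of these potentials.

Sec.~2 separates the soliton from the sound exactly and states the emission law. Sec.~3 applies it to steps of infinite and finite length, and Sec.~4 contains its proof. The deformation is treated in Sec.~5, and Sec.~6 discusses the scope of the results.

\section{Dark soliton in an arbitrary potential}

Throughout, $V\ge0$ has bounded variation, vanishes for $x<0$ and equals a constant $V_+<1$ for $x>L$. We put
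\begin{equation}
c=\sqrt{1-V_+},\qquad \Gamma=\frac{2c}{1+c}.
\end{equation}

\subsection{Separation of soliton and sound}

Consider the Zakharov--Shabat problem for the spinor $(u,\bar u)$,
\begin{equation}\label{zs}
u'+\psi\bar u=ivu,\qquad \int|u|^2dx=1 .
\end{equation}
It is self-adjoint, with simple eigenvalues in the gap $|v|<c$. For the soliton (\ref{sol}) the eigenvalue is the velocity, and we use it to define $v$ in general. For our initial data the standard local theory makes $\psi(t)-\psi(0)$ continuous in $H^2$ and $C^1$ in $L^2$. Hence $v$ and $u$ are $C^1$ in time while $v$ stays in the gap. We write $a=\dot v$.

Since $u$ never vanishes, we may put $u=\sqrt w\,e^{i\theta/2}$. Then (\ref{zs}) becomes
\begin{equation}\label{rep}
\psi=e^{i\theta}(q+ip),\qquad q=-\frac{w'}{2w},\qquad p=v-\frac k2,\qquad k=\theta'.
\end{equation}
We also define
\begin{equation}
\eta=q'+|\psi|^2-n,\qquad Y=\theta_t+\tfrac12k^2+\eta .
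\end{equation}
Both $k$ and $\eta$ vanish for a pure soliton. For $V=0$ this change of variables is that of Holmer and Zhang \cite{HZ}, and rests on a classical correspondence \cite{JM}. Here we keep the potential.

The real and imaginary parts of the GPE are
\begin{align*}
-p_t&=-\tfrac12q''+kp'+\tfrac12k'p+(Y-q')q,\\
q_t&=-\tfrac12p''-kq'-\tfrac12k'q+(Y-q')p.
\end{align*}
Inserting $p'=-k'/2$ and $p_t=a-\frac12(Y-\frac12k^2-\eta)'$ gives
\begin{align}
Y'-2qY&=V'+2a,\label{Y}\\
q_t&=\tfrac14k''-\tfrac12(kq)'-vq'+pY.\label{q}
\end{align}
Eq.~(\ref{Y}) says that $(wY)'=w(V'+2a)$. As $w\theta_t=2\,{\rm Im}(\bar uu_t)$, the product $wY$ vanishes at infinity, and so
\begin{equation}\label{newton}
a=-\tfrac12\int wV'\,dx .
\end{equation}
This is the eigenvalue formula of soliton perturbation theory \cite{KM}. It is exact here because $w$ belongs to the actual field.

Next, $\eta_t=(\partial_x+2q)q_t+2pp_t$. With $z=q'+q^2=\eta+n-p^2$ one has
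\[
(\partial_x+2q)\left[\tfrac14k''-\tfrac12(kq)'-vq'\right]=\tfrac14k'''-k'z-(v+\tfrac12k)z'.
\]
Using (\ref{Y}) for the remaining terms, we obtain two conservation laws,
\begin{equation}\label{kb}
k_t+\left[\eta+\tfrac12k^2-Y\right]'=0,\qquad
\eta_t+\left[(n+\eta)k-\tfrac14k''-pY\right]'=0 .
\end{equation}
Finally, the conserved energy is $E=\frac12\int[|\psi'|^2+(|\psi|^2-n)^2]dx$. Its integrand equals
\[
\eta^2+(n+\eta)k^2+\tfrac14k'^2+2q'(n-v^2-q^2)-\tfrac12(k^2q)'.
\]
With $\beta_\pm=\sqrt{n(\pm\infty)-v^2}$ this gives
\begin{equation}\label{en}
E=\tfrac23(\beta_+^3+\beta_-^3)+\int qV'dx+\tfrac12\int\left[\eta^2+(n+\eta)k^2+\tfrac14k'^2\right]dx .
\end{equation}

\subsection{Slow soliton}

We send in a soliton of small speed $\eps$, and consider two classes of potential.
\begin{itemize}
\item[(I)] $V$ is any fixed, non-zero potential of the above type. In estimates we then put $V_0=1$.
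\item[(II)] $V=V_0W$, where $W$ is a fixed profile rising monotonically from $0$ to $1$, and $0<V_0\le V_{\max}<1$. All estimates are uniform in $V_0$, which may depend on $\eps$.
\end{itemize}
Let $\Lambda=10\ln(1/\eps)$. \emph{The symbols $O$, $\lesssim$ and $\asymp$ allow constants and fixed powers of $\Lambda$.} Exponentially decaying tails beyond a large multiple of $\Lambda$ are smaller than any prescribed power of $\eps$, and are dropped.

Let $f$ be the ground state, with $0<f\le1$, $f(-\infty)=1$ and $f(\infty)=c$. To write it in the form (\ref{rep}) for a given small $v$, let $\alpha$ be the bounded $O(v)$ solution of $\alpha'=2(f\sin\alpha-v)$. It exists, and is smooth in $v$, because $\partial_x-2f$ is invertible. Then
\begin{equation}\label{gs}
f=e^{-i\alpha}(Q+iP),\qquad Q=f\cos\alpha,\qquad P=f\sin\alpha=v-\tfrac12K,\qquad K=-\alpha'.
\end{equation}
The initial state is $v=\eps$, $\theta=-\alpha$, $q=Q\tanh[\sqrt{1-\eps^2}(x-X_0)]$, with any $X_0\le-2\Lambda$. Up to a constant phase and terms exponentially small in $|X_0|$, this is $f$ times the soliton (\ref{sol}), as used in \cite{PPLA}.

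The position $X(t)$ is defined by $\int q\sech^2(x-X)dx=0$, and the soliton energy by
\begin{equation}\label{Phi}
E_s=\tfrac43-2\left[v^2+\Phi(X)\right],\qquad \Phi(X)=\tfrac32\int(1-f)\sech^4(x-X)\,dx .
\end{equation}
Here $\Phi$ is the effective potential of \cite{BP}, evaluated with the exact ground state. Before and after the collision, $E_s$ equals $\frac43(n-v^2)^{3/2}$ up to $O(\eps^4)$.

We call $|X|\le\Lambda+1$ the \emph{interaction zone}. We need $\Phi$ only on its rising flank, where $\Phi\lesssim\eps^2$. For $x<0$ one has $f=\tanh(x_0-x)$, with $b=8e^{-2x_0}\asymp V_0$. If $V_0\ge\eps$ then $e^{2X}\lesssim\eps$, and
\begin{equation}\label{high}
\Phi=be^{2X}[1+O(\eps)],
\end{equation}
with the same relative accuracy for $\Phi'$ and $\Phi''$. If $V_0\le\eps$, we use
\begin{equation}\label{max}
\left[-\tfrac12\partial_x^2+f(1+f)\right](1-f)=fV,\qquad \left[-\tfrac12\partial_x^2+3f^2-n\right](-f')=fV'.
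\end{equation}
Both operators equal $-\frac12\partial_x^2+2+O(\eps)$. The maximum principle and the identity $(1-\frac14\partial_x^2)\sech^2=\frac32\sech^4$ then give, in the zone,
\begin{equation}\label{low}
\Phi=\tfrac12[1+O(\eps)]\int V\sech^2(x-X)dx,\quad \Phi'=\tfrac12[1+O(\eps)]\int V'\sech^2(x-X)dx .
\end{equation}
In either case
\begin{equation}\label{om}
\Phi'\asymp\omega\equiv V_0\sech^2X,\qquad |\Phi''|\lesssim\Phi'.
\end{equation}
(In class II, $f'\le0$ by (\ref{max}), so that $|\Phi''|\le4\Phi'$ everywhere.) We can therefore write $\frac12\Phi'=F(\Phi)$ with $F$ Lipschitz. We set $F=0$ for negative argument and, in class II, above $\Phi_\infty=2(1-c)$. For class II we also define
\begin{equation}\label{d}
d=\Phi_\infty-\eps^2-\Gamma\int_0^\eps F(\eps^2-v^2)\,dv .
\end{equation}

\medskip\noindent\textbf{Emission law.} \emph{Let $\delta=1/20$ and let $\eps$ be sufficiently small. In class II assume $|d|\ge\eps^{3+\delta}$. Then the soliton persists for all time, and for every $t\ge0$
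\begin{equation}\label{main}
E_s(0)-E_s(t)=2\Gamma\int_0^ta^2\,dt+O(\eps^{3+\delta}).
\end{equation}
It is reflected in class I and for $d>0$, and transmitted for $d<0$. The total loss is
\begin{equation}\label{total}
E_{\rm rad}=2\Gamma\int_{v_t}^{\eps}F(\eps^2-v^2)\,dv+O(\eps^{3+\delta}),
\end{equation}
where $v_t=-\eps$ for reflection and $v_t=\sqrt{\max(\eps^2-V_0,0)}$ for transmission. The eigenvalue tends to a limit, which is the final mean velocity of the soliton up to $O(\eps^{5/2})$.}

\medskip
The factor $\Gamma$ has a simple interpretation. A changing phase slip acts as a source of sound \cite{PKA,WG}, and here it imposes a chemical potential difference $2|a|$ across the soliton. The emitted wavelength, of order $1/\eps$, far exceeds the distance to the obstacle. The source therefore drives the two half-lines in series, with acoustic impedances $1$ and $1/c$, and delivers the power $4a^2/(1+1/c)$.

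\section{Dark soliton incident on a potential step}

\subsection{Infinitely long step}

Let $V=V_0$ for $x>0$. Eqs.~(\ref{high}) and (\ref{low}) combine into
\[
F(\Phi)=\Phi(1-\Phi/V_0)+O(\eps^3),
\]
valid for all heights. The integral in (\ref{d}) equals $\frac2{15}\eps^3+O(\eps^4)$ when $V_0=\eps^2+O(\eps^3)$. The change from transmission to reflection therefore occurs at
\begin{equation}\label{Vc}
V_c=\eps^2+\tfrac2{15}\eps^3+O(\eps^{3+\delta}).
\end{equation}
Outside the window left by this error term, (\ref{total}) gives, up to $O(\eps^{3+\delta})$,
\begin{equation}\label{curve}
E_{\rm rad}=
\begin{cases}
\dfrac{4}{15V_0}(\eps-v_t)^3(\eps^2+3\eps v_t+v_t^2), & V_0<V_c,\\[2.5ex]
\dfrac{2\sqrt{1-V_0}}{1+\sqrt{1-V_0}}\left(\dfrac83\eps^3-\dfrac{32\eps^5}{15V_0}\right), & V_0>V_c .
\end{cases}
\end{equation}
The emission rises to $\frac4{15}\eps^3$ at the threshold, where it doubles. It then grows further as the turning point moves into the exponential tail of $\Phi$, and eventually falls as the density beyond the step is depleted. These are the features of figure~1(c) of \cite{PPLA}.

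Those simulations used $\eps=0.5$, where our error bounds guarantee nothing, but the comparison is instructive. Eq.~(\ref{Vc}) gives $0.2667$. Prolonged quasi-trapping was reported at $V_0=0.2666$, although the jump in the figure is quoted at about $0.28$. The second line of (\ref{curve}) peaks near $V_0=0.6$ at $20\%$ of the soliton energy, against the reported $22\%$ at $V_0=0.55$.

\subsection{Step of finite length}

For any fixed potential, (\ref{high}) gives $F(\Phi)=\Phi+O(\eps^3)$. The soliton thus returns with
\begin{equation}\label{univ}
E_{\rm rad}=\tfrac83\Gamma\eps^3+O(\eps^{3+\delta}),\qquad |v|=\eps+\tfrac23\Gamma\eps^2+O(\eps^{2+\delta}).
\end{equation}
A barrier of finite length has $\Gamma=1$. The loss is then $\frac83\eps^3$ \emph{whatever the height, length and shape of the barrier}. This is consistent with the perfect transmission of long phonons through barriers \cite{KKM}. The limit is not uniform in the barrier, since a more opaque barrier requires a smaller $\eps$. There is therefore no conflict with elastic reflection from a hard wall.

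\section{Sound emission by a slow soliton}

We now prove the emission law. Put $T=\tanh(x-X)$ and $w_0=\frac12\sech^2(x-X)$, and write
\[
k=K+\tilde k,\qquad q=QT+r,\qquad s=\|\tilde k\|_{H^1}+\|r\|_{H^1}.
\]
By (\ref{rep}), $\theta'=2v-2\,{\rm Im}(e^{-i\theta}\psi)$, and $\theta$ tends to hyperbolic fixed points of this equation at $\pm\infty$. Hence $s$ is finite and continuous in time. Initially $s\lesssim\eps^2$.

Define the envelopes $\gamma(x)=V_0\min(1,e^{2x})$ and $\nu(x)=V_0\min(e^{2x},e^{-2cx})$. We work on a time interval during which
\begin{equation}\label{boot}
|v|\le2\eps,\qquad \gamma(X)\le\Lambda\eps^2,\qquad s\le\eps^{5/4},
\end{equation}
and put $S=\eps^{3/2}+\sup s$. We shall recover (\ref{boot}) with strict inequalities, so that the interval can be extended indefinitely.

Let $\eta_*=Q'+f^2-n$ and $Y_*=\eta_*+\frac12K^2$ be the values of $\eta$ and $Y$ for the ground state (\ref{gs}), and let $Y_0=f'+f''/2f$ be their common value at $v=0$. The algebra of Sec.~2.1 applies to this stationary solution, and gives
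\begin{equation}\label{stat}
Y_*'-2QY_*=V',\qquad (n+\eta_*)K-\tfrac14K''-PY_*=0 .
\end{equation}
Eq.~(\ref{max}), the free equation outside $[0,L]$, and $\alpha''-2Q\alpha'=2f'\sin\alpha$ give
\begin{equation}\label{env}
1-f\lesssim\gamma,\qquad |f'|+|f''|+|Y_*|\lesssim\nu,\qquad |K|\lesssim\eps\nu .
\end{equation}
We shall repeatedly use
\begin{equation}\label{overlap}
(1-T)\,\gamma(x)\le2\gamma(X)\lesssim\eps^2 .
\end{equation}

\subsection{Size of the sound field}

Let $H=v^2+\Phi(X)-\eps^2$, so that $2H$ is the energy lost by the soliton, up to a negligible constant. We claim that
\begin{equation}\label{coer}
s^2\lesssim|H|+\eps^4 .
\end{equation}
To show this, we expand (\ref{en}) at fixed $v$ about $(k,q)=(K,QT)$.

\emph{Zeroth order.} At this point $\psi/f=e^{-i\alpha}(T\cos\alpha+i\sin\alpha)$. We use the standard identity
\[
E[\psi]-E[f]=\tfrac12\int\left[f^2|(\psi/f)'|^2+f^4(1-|\psi/f|^2)^2\right]dx .
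\]
The terms containing $\alpha'$ are $\alpha'(1-T)T'\sin2\alpha$ and $\alpha'^2(1-T)^2$, times $f^2$. They contribute $O(\eps^4)$ by (\ref{env}) and (\ref{overlap}). What remains is $\frac12\int(Q^2+Q^4)\sech^4(x-X)dx$. Since $Q=f-\frac12v^2+O(\eps^4+\eps^2\gamma)$, this equals $E_s+O(\eps^4)$.

\emph{First order.} From (\ref{en}),
\[
\frac{\delta E}{\delta q}=V'-(\partial_x-2q)(\eta+\tfrac12k^2),\qquad
\frac{\delta E}{\delta k}=(n+\eta)k-\tfrac14k''-p(\eta+\tfrac12k^2).
\]
Both vanish at $(K,Q)$ by (\ref{stat}). Replacing $Q$ by $QT$ changes $\eta$ by
\[
\eta_1=Q'(T-1)+Q(1-Q)\sech^2(x-X),
\]
which is $O(\eps^2)$ in $L^2$. The two derivatives become $2Q(T-1)Y_*-(\partial_x-2QT)\eta_1$ and $(K-P)\eta_1$. The linear term is therefore $O(\eps^2s)$.

\emph{Second order.} Up to $O(\eps s^2)$, the quadratic term is
\[
\tfrac12\int\left[r'^2+(6f^2T^2-2n)r^2+(n+\tfrac32Y_0)\tilde k^2+\tfrac14\tilde k'^2\right]dx .
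\]
Put $\tilde k=2fy_1$ and $r=fy_2$, and integrate by parts using $f''=2f(f^2-n)$. This gives
\[
\tfrac12\int\left[f^2(y_1'-2fy_1)^2+f^2y_2'^2+f^4(6T^2-2)y_2^2\right]dx .
\]
The first term controls $\|\tilde k\|_{H^1}^2$, because $f$ is bounded below. For the others we use a partition of unity on the scale $\frac12\ln(1/\eps)$ about $X$. In the outer part $6T^2-2$ is close to $4$. In the inner part $f\to1$, leaving the operator $-\partial_x^2+4-6\sech^2$. Its kernel is spanned by $\sech^2$, and the rest of its spectrum lies in $[3,\infty)$. The definition of $X$ gives $\int rw_0\,dx=O(\eps^2)$. The quadratic term is thus at least a constant times $s^2$, less $O(\eps^4)$.

Higher orders are $O(s^3)$. Conservation of $E$ now gives (\ref{coer}).

\subsection{Force on the soliton}

Since $w'/w=-2q$, Eq.~(\ref{newton}) gives $|a|\lesssim e^{-|X|}$ for every $X$. In the zone we claim that
\begin{equation}\label{force}
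a=A\,[1+O(S)],\qquad A=-\tfrac12\Phi'(X).
\end{equation}
Insert $V'=Y_0'-2fY_0$ into (\ref{newton}) and integrate by parts, to obtain $a=\int w(f-q)Y_0\,dx$. Here $f-q=f(1-T)+O(S)$. Integrating $w'/w=-2q$ from $X$ shows that
\[
\int(w+w_0)\,\nu\,dx\lesssim\omega,\qquad |w-w_0|\lesssim(S+\gamma)\max(w,w_0).
\]
By (\ref{overlap}) we may therefore replace $w$ by $w_0$, and $fY_0$ by $f'+\frac12f''$, with an error $O(S\omega)$. One more integration by parts gives
\[
\int w_0(1-T)(f'+\tfrac12f'')\,dx=\tfrac34\int f'\sech^4(x-X)\,dx=A .
\]
Together with (\ref{om}) this proves (\ref{force}). In particular $a<0$ in the zone, so that there
\begin{equation}\label{abounds}
|a|\lesssim\eps^2,\qquad \int|a|\,dt\le4\eps .
\end{equation}

\subsection{Reaction of the sound on the soliton}

With $\tilde\eta=\eta-\eta_*$, which is $O(S)$ in $L^2$, Eqs.~(\ref{kb}) become
\begin{equation}\label{cons}
\tilde k_t+M'=0,\qquad \tilde\eta_t+J'=0 .
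\end{equation}
Writing $\tilde Y=Y-Y_*$ and using (\ref{stat}), the fluxes are
\begin{align*}
M&=\eta+\tfrac12k^2-Y-a\,\partial_v\alpha=\tilde\eta+K\tilde k+\tfrac12\tilde k^2-\tilde Y-a\,\partial_v\alpha,\\
J&=n\tilde k-\tfrac14\tilde k''+(\eta_*+\tfrac12Y_*)\tilde k+\tilde\eta k-p\tilde Y+a\,\partial_vQ .
\end{align*}
Eqs.~(\ref{Y}) and (\ref{stat}) give
\[
(\partial_x-2q)(\tilde Y+aT/Q)=a\left[(T/Q)'+4w_0-2rT/Q\right]+2(q-Q)Y_* .
\]
We integrate this inwards from $\pm\infty$ to $X$, which involves an exponentially decaying kernel. It follows that $\tilde Y+aT/Q$ is a localised term of $L^2$ norm $O(S)$, plus a term bounded by $O(|a|S)$. Also $\partial_v\alpha\to1/\beta_\pm$ at $\pm\infty$, and $\partial_vQ=O(\eps)$. Hence, while $X$ is in the zone,
\begin{equation}\label{flux}
\begin{array}{lll}
M=\tilde\eta-2a+e,\quad & J=\tilde k-\tfrac14\tilde k''+e & \quad(x<0),\\[0.5ex]
M=\tilde\eta+e, & J=c^2\tilde k-\tfrac14\tilde k''+e & \quad(x>0).
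\end{array}
\end{equation}
Each $e$ is a sum of terms of three kinds:
\begin{itemize}
\item[(i)] confined to $|x|\lesssim\Lambda$, and $O(S)$ in $L^2$;
\item[(ii)] $O(\eps|a|)$ in $L^\infty$;
\item[(iii)] $O(S^2)$ in $L^1$ and $L^2$.
\end{itemize}
The shape of the potential enters only through (i).

Let $J_0=\int w_0J\,dx$ and $M_0=\int w_0M\,dx$. For every $X$, the expression for $J$ and (\ref{overlap}) give $J_0=\frac34\int\tilde k\sech^4(x-X)dx+O(\eps S)$. Differentiating the definition of $X$ and using (\ref{q}), we have
\[
(\dot X-v)\int q'w_0\,dx=-\int\left[k\left(\tfrac14w_0''+\tfrac12qw_0'\right)+pYw_0\right]dx .
\]
Since $\frac14w_0''+\frac12Tw_0'=-w_0^2$ and $\int T'w_0\,dx=\frac23$, this becomes
\begin{equation}\label{Xdot}
\dot X=v+\tfrac12J_0+O(\eps S).
\end{equation}

It is useful to remove the fluctuating term $J_0$. Let $\chi=\frac12(1+T)$, so that $\chi'=w_0$, and let $\zeta=\chi-\frac12(1+\tanh[\eps^2(x-X)])$. By (\ref{cons}),
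\[
\frac d{dt}\int\zeta\tilde\eta\,dx=\int\zeta'(J-\dot X\tilde\eta)\,dx=J_0+O(\eps S).
\]
Thus $\tilde X=X-\frac12\int\zeta\tilde\eta\,dx$ satisfies, for every $X$,
\begin{equation}\label{drift}
d\tilde X/dt=v+O(\eps S),\qquad |\tilde X-X|\lesssim S/\eps .
\end{equation}
During the approach $\tilde X$ therefore grows at a rate of at least $\eps/2$, and $|a|\lesssim e^{-|X|}$. When $X$ first reaches $-\Lambda$, we have $v=\eps+O(\eps^9)$ and, by (\ref{coer}), $s\lesssim\eps^2$. We reset the clock to $t=0$ at this moment.

Suppose now that the soliton stays in the zone up to a time $t_1\le t_*\equiv\eps^{-49/32}$. Let $h(t)$ be obtained by smoothing, on a scale $\tau\ge\Lambda^2$, a compactly supported function of total variation $B$. Let $h$ vanish for $t>t_1-\tau$. Then $\|h'\|_1\lesssim B$, $\|h'\|_\infty\lesssim B/\tau$ and $\|h'''\|_2\lesssim B\tau^{-5/2}$. We claim that
\begin{equation}\label{react}
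\int_0^{t_1}h\,(J_0+\Gamma a)\,dt=O(\Delta),\qquad \int_0^{t_1}h\,[M_0+(2-\Gamma)a]\,dt=O(\Delta),
\end{equation}
where
\[
\Delta=BS+\eps S\|h\|_1+\eps^2\|h\|_2+Bt_*\left(S\tau^{-5/2}+S^2/\tau\right).
\]

Consider the wave arriving from the right. Its density is $G=\tilde\eta-c\tilde k$ and its flux is $N=J-cM$. Eq.~(\ref{cons}) gives
\[
\frac d{dt}\int\chi\,h(t+x/c)\,G\,dx=\int w_0\,h\,(N-\dot XG)\,dx+\int\chi\,h'\,(G+N/c)\,dx,
\]
with $h$ and $h'$ evaluated at $t+x/c$. We integrate over $[0,t_1]$ and estimate each term.
\begin{itemize}
\item The final value on the left is negligible, and the initial value is $O(\eps^2\|h\|_2)$.
\item The term with $\dot X$ is $O(\eps S\|h\|_1+BS)$.
\item By (\ref{flux}), $\chi(G+N/c)=\chi(e-\tilde k''/4c)$, the region $x<0$ being absorbed in (i). Terms (i) give $O(BS)$. Terms (ii) give $O(\eps^2B)$, by (\ref{abounds}). Terms (iii) give $O(t_*S^2B/\tau)$.
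\item Two integrations by parts bound the $\tilde k''$ term by $O(BS+t_*SB\tau^{-5/2})$.
\item Replacing $h(t+x/c)$ by $h(t)$ in $\int w_0hN\,dx$ costs $O(BS)$.
\end{itemize}
Hence $\int h(J_0-cM_0)dt=O(\Delta)$.

For the wave arriving from the left we take $G=\tilde\eta+\tilde k$ and $N=J+M+2a$, with the weight $(1-\chi)h(t-x)$. The same estimates give $\int h(J_0+M_0+2a)dt=O(\Delta)$. Solving these two relations proves (\ref{react}).

\subsection{Energy balance}

From (\ref{force}) and (\ref{Xdot}),
\[
\dot H=2v(a-A)+2A(v-\dot X)=-AJ_0+O(\eps S|a|).
\]
Fix $t\le t_*$ with the soliton still in the zone. Take $\tau=\eps^{-7/16}$, and let $h$ be the smoothing of $A$ restricted to $[0,t-2\tau]$. Since $|\dot A|\lesssim\eps|a|$, we have
\[
B\lesssim\eps^2,\qquad \|h\|_1\lesssim\eps,\qquad \|h\|_2\lesssim\eps^{3/2},\qquad \|h-A\|_{L^1(0,t)}\lesssim\eps^2\tau .
\]
Also $|J_0|\lesssim S$ and $\eps^2\tau=\eps^2t_*\tau^{-5/2}=\eps^{25/16}$. Eq.~(\ref{react}) with $t_1=t$ now yields
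\begin{equation}\label{bal}
H(t)=\Gamma\int_0^ta^2dt+O(\eps^{25/16}S).
\end{equation}
The integral is $O(\eps^3)$ by (\ref{abounds}). Hence (\ref{coer}) gives $S^2\lesssim\eps^3+\eps^{25/16}S$, that is,
\begin{equation}
S\lesssim\eps^{3/2},\qquad |H|\lesssim\eps^3 .
\end{equation}
As $\gamma(X)$ is at most a constant times $\Phi(X)$, all three conditions in (\ref{boot}) are recovered strictly.

We now have $\Phi(X)=\eps^2-v^2+O(\eps^3)$, and $v$ is monotonic. Writing $a^2dt=a\,dv$ and using (\ref{force}),
\begin{equation}\label{Hv}
H(t)=\Gamma\int_{v(t)}^\eps F(\eps^2-v^2)\,dv+O(\eps^{3+1/16}).
\end{equation}

\subsection{Reflection and transmission}

It remains to show that the soliton leaves the zone before $t_*$, and does not return. Put $v_1=\frac12\eps^{(3+\delta)/2}$, so that $\eps S\ll v_1$ and $1/v_1\ll t_*$. In class II, (\ref{d}) and (\ref{Hv}) give
\begin{equation}\label{gap}
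\Phi_\infty-\Phi(X)=d+v^2+\Gamma\int_0^{v}F(\eps^2-\tilde v^2)\,d\tilde v+O(\eps^{3+1/16}).
\end{equation}
For $|v|\le v_1$ the integral is smaller than the error term.

If $d\le-4v_1^2$, the right side would be negative at $v=v_1$, which is impossible. Hence $v>v_1$ throughout. By (\ref{drift}) the soliton crosses the zone in a time $O(1/v_1)$.

If $d\ge4v_1^2$, then $\Phi_\infty-\Phi(X)\ge3v_1^2$ as long as $v\ge-v_1$. This keeps $X$ below $\Lambda/2$. By (\ref{drift}) the stage $v>v_1$ lasts for a time $O(1/v_1)$. While $|v|\le v_1$ we also have $\Phi\ge\eps^2/2$, so that
\[
|a|\asymp\omega\gtrsim\min(\Phi,\Phi_\infty-\Phi)\gtrsim v_1^2 .
\]
This stage therefore also lasts for a time $O(1/v_1)$. Afterwards $v<-v_1$, and the soliton leaves to the left within a further time $O(1/v_1)$. The same three stages occur in class I, where $X$ stays negative and $|a|\asymp\Phi$.

After the exit, (\ref{drift}) and $|a|\lesssim e^{-|X|}$ show that $v$ changes in total by $O(e^{-\Lambda}/v_1)=O(\eps^8)$. The soliton keeps receding, the further change of $H$ is negligible, and (\ref{coer}) preserves (\ref{boot}) for all time. Eq.~(\ref{bal}) now gives (\ref{main}). The final value of $v$ differs from $v_t$ by $O(\eps^{3/2})$ and $F\lesssim\eps^2$, so (\ref{Hv}) gives (\ref{total}). The statement on the mean velocity follows from (\ref{drift}). This completes the proof.

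\section{Deformation of the soliton}

We now turn to the density near the soliton, under the hypotheses of the emission law. Let an overbar denote a smooth average, at fixed $y=x-X(t)$, over a time $\tau=\eps^{-3/4}$ about $t_0$. This is short compared with the collision time, which is at least of order $1/\eps$. We assume that the soliton is in the zone for $|t-t_0|\le2\tau$, and evaluate $X$, $v$ and $a$ at $t_0$.

\medskip\noindent\textbf{Deformed profile.} \emph{For each fixed $R$ there is a shift $y_s=O(\eps^{3/2})$ such that, uniformly for $|y|\le R$,
\begin{equation}\label{prof}
\overline{|\psi|^2}(y_s+y)=\rho(y)+O(\eps^{9/4}),\qquad \rho(y)=\tanh^2y+v^2+2g(y)\tanh y .
\end{equation}
The correction $g$ is $O(\eps^2)$, and is given by
\begin{align}
g(y)&=\sech^2y\int_0^y\cosh^2z\,\left[\Sigma(z)-v^2+(\Gamma-1)a\right]dz,\label{g}\\
\Sigma(y)&=2\cosh^2y\int_{-\infty}^y\sech^2z\,\left[a+V(X+z)\tanh z\right]dz.\label{Sig}
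\end{align}}

To prove this, take for $h$ in (\ref{react}) the averaging weight. Then $B\lesssim1/\tau$ and $\Delta\lesssim\eps^{9/4}$. During the average $X$ changes by $O(\eps^{1/4})$, and $a$ and $v^2$ change by $O(\eps^{9/4})$. In the moving frame (\ref{cons}) reads $\partial_t\tilde k=-M'+\dot X\tilde k'$, so that $\|\overline M{}'\|_2\lesssim S/\tau+\eps S$. Hence, uniformly for bounded $y$,
\[
\overline M(y)=(\Gamma-2)a+O(\eps^{9/4}).
\]
For such $y$, write $q=\tanh y+q_1$ with $q_1=O(S)$. The definition of $M$ gives
\[
M=q_1'+2q_1\tanh y+v^2-(Y-V)-a+O(\eps S).
\]
Integrating (\ref{Y}) from $-\infty$ gives $Y-V=\Sigma+O(\eps^2S)$. Here we have used the fact that $V$ can be non-zero at or to the left of such a point only if $V_0\lesssim\eps^2$. For the same reason $\Sigma$ is Lipschitz in $X$, with constant $O(\eps^2)$.

Averaging and solving for $\overline{q_1}$, we obtain $\overline{q_1}=g-y_s\sech^2y+O(\eps^{9/4})$, with $y_s=-\overline{q_1}(0)$. Since $|\psi|^2=\tanh^2y+2q_1\tanh y+v^2+O(\eps S)$, Eq.~(\ref{prof}) follows.

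\medskip
The profile $\rho$ has its minimum at $y=0$. Following \cite{PPLA}, we measure its deformation by
\begin{equation}
D=\frac{\int_{-R}^Ry\,(f^2-\rho)\,dy}{\int_{-R}^R(f^2-\rho)\,dy}.
\end{equation}
To leading order the denominator is $2\tanh R$, and only the even part $g_e$ of $g$ contributes to the numerator. Whenever $D$ is proportional to $a$, the emission law takes the form (\ref{law}) with $\kappa=2\Gamma a^2/D^2$.

\subsection{Soliton under uniform acceleration}

Let the soliton be in the middle of a long linear ramp, of total height of order $\eps^2$. Then $\Gamma=1+O(\eps^2)$. Up to terms exponentially small in the distance to the ends of the ramp, $V'=-2a$, $f^2=1-V$ and $\Sigma=-V$. Eq.~(\ref{g}) gives
\[
g_e=\tfrac a2\left(y^2\sech^2y+2y\tanh y-\tanh^2y\right),
\]
and the odd part of $f^2-\rho$ is $g_e'$. Integrating,
\begin{equation}\label{kramp}
D=\frac a2\left[R^2-1+\frac{2R(R^2+1)}{\sinh2R}\right],\qquad
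\kappa=8\left[R^2-1+\frac{2R(R^2+1)}{\sinh2R}\right]^{-2}.
\end{equation}
For the window $R=5$ used in \cite{PPLA}, this gives $D=12.0\,a$ and $\kappa=0.0139$. The value fitted there, in a trap at initial speeds from $0.2$ to $0.5$, was $0.0107$. The growth of $D$ as $R^2$ comes from the two shelves of sound inside the window, so that $\kappa$ decreases as $R^{-4}$.

\subsection{Soliton reflecting from a high step}

Now let $V$ be any fixed potential, so that it lies far outside the window. Then $\Sigma=a(1+e^{2y})$ and $g_e=\frac a2(\cosh^2y-\sech^2y)$. To leading order the background is $f^2=1+\frac a2e^{2y}$. The growing terms cancel, and the odd part of $f^2-\rho$ is $a\tanh y\sech^2y$. Therefore
\begin{equation}\label{kstep}
D=\frac a2\left[1-\frac{2R}{\sinh2R}\right],\qquad \kappa=8\Gamma\left[1-\frac{2R}{\sinh2R}\right]^{-2}.
\end{equation}
A deformation-squared law thus holds at steps as well, but for $R=5$ its coefficient is $8.0\,\Gamma$. This is about $580\,\Gamma$ times the value on a ramp, although in both cases the local speed tends to $0$ and the local density to $1$. Hence \emph{no function $\kappa(v,n)$ describes both situations}.

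The dependence on the window and on the shape of the potential disappears if the deformation is measured at the minimum. Eq.~(\ref{Sig}) gives $\Sigma'=2a+2(\Sigma+V)\tanh y$, so that $g''(0)=2a$ for every potential. Hence
\begin{equation}
\rho(y)=v^2+[1+O(\eps^2)]\,y^2+\sigma y^3+O(y^4),\qquad \sigma=2a .
\end{equation}
The emission law can therefore be written, in the integrated sense of (\ref{main}), as
\begin{equation}\label{skew}
\frac{dE_s}{dt}=-\frac\Gamma2\,\sigma^2 .
\end{equation}
This holds on ramps, sharp steps and barriers alike.

\section{Discussion}

We have derived the sound emission and the deformation of a slow dark soliton directly from the GPE, without assuming that the potential is weak or slowly varying. The acceleration-squared law survives in this regime, but its coefficient contains the factor $\Gamma$. A step thus reduces the power radiated at a given acceleration, even though the soliton never reaches it. The law gives the emission curve (\ref{curve}), the threshold (\ref{Vc}), and the shape-independent loss (\ref{univ}).

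The deformation-squared law of \cite{PPLA} is recovered, with the explicit coefficients (\ref{kramp}) and (\ref{kstep}). These differ by orders of magnitude, because the centre of mass is sensitive to the density far from the core. The cubic asymmetry $\sigma$ is not, and leads to the single law (\ref{skew}).

The results are asymptotic in the initial speed, and the exponent $\delta$ is not expected to be optimal. The power is controlled after integration in time. The profile is controlled after a short time average, and $D$ and $\sigma$ refer to the limiting profile $\rho$. We have not treated heights within $\eps^{3+\delta}$ of the threshold, or the crossover from (\ref{univ}) to elastic reflection as a barrier becomes opaque. Eqs.~(\ref{Y})--(\ref{en}) are exact at any speed, and may provide a starting point for these cases and for faster solitons.

\end{document}
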